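\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\ww}{\omega^\omega}
\newcommand{\wless}{\omega^{<\omega}}
\newcommand{\tw}{2^\omega}
\newcommand{\tless}{2^{<\omega}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\leT}{\leq_T}
\newcommand{\leLR}{\leq_{LR}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\zj}{\emptyset'}
\newcommand{\add}{\mathsf{add}}
\newcommand{\lock}{\mathsf{lock}}
\newcommand{\nop}{\mathsf{skip}}

\title{1-Genericity, Domination and the LR Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

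\begin{document}

\begin{abstract}
We prove that every set $A$ is LR-reducible to a 1-generic set, whose jump
can be given any degree above that of $A'$. An LR degree contains a
1-generic set if and only if it contains a generalized low set, and an
oracle computes an almost everywhere dominating 1-generic set if and only
if it computes an almost everywhere dominating generalized low set. There
is an almost everywhere dominating 1-generic set $G$ with
$G'\equiv_{tt}\emptyset''$, but no pb-generic set is almost everywhere
dominating.
\end{abstract}

\maketitle

Answering a question of Hirschfeldt, Zhao \cite{Zhao} recently constructed
a 1-generic set $G$ which is almost everywhere dominating (a.e.d., see
Definition~\ref{def:aed}). Equivalently, $\zj\leLR G$. Which other sets are
LR-reducible to a 1-generic set, and which oracles compute such a $G$? We
answer both questions. Every set is LR-reducible to a 1-generic set
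(Corollary~\ref{cor:cofinal}). An oracle computes an a.e.d.\ 1-generic set
exactly when it computes an a.e.d.\ generalized low set
(Corollary~\ref{cor:oracles}). We also show that an LR degree contains a
1-generic set exactly when it contains a generalized low set
(Corollary~\ref{cor:LR}).

Almost everywhere domination comes from the work of Dobrinen and Simpson
\cite{DS} on the regularity of Lebesgue measure, and Kjos-Hanssen, Miller
and Solomon \cite{KMS} completed its characterization by LR-reducibility.
Simpson \cite{Simpson} proved that $\emptyset''\leq_{tt}G'$ for every
a.e.d.\ set $G$. We show that a 1-generic set can attain this bound
(Corollary~\ref{cor:tt}). Since 1-generic sets are generalized low
\cite{Jockusch}, an oracle $C$ which computes an a.e.d.\ 1-generic set must
be a.e.d.\ and satisfy $\emptyset''\leT C\oplus\zj$. One might expect these
two conditions to be sufficient, but they are not
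(Theorem~\ref{thm:counter}).

Zhao obtains a dominating function from the forcing of Cholak, Greenberg
and Miller \cite{CGM}, and places it below a 1-generic set by a criterion
of Chong and Downey \cite{CD}. We build the 1-generic set directly. From
\cite{CGM} and \cite{Zhao} we take the idea of promising that only a small
amount of measure will be spent in the future. Our promises are written
into the generic set itself, and each one lapses when a specified
$\Sigma^0_1$ event occurs. This makes the construction effective enough to
be combined with the permitting method of Downey, Jockusch and Stob
\cite{DJS}.

Hirschfeldt, Jockusch and Schupp \cite{HJS} divided the Turing degrees into
attractive and dispersive ones. They showed that a.e.d.\ degrees are
attractive and weakly 2-generic degrees are dispersive, so no weakly
2-generic set is a.e.d. Theorem~\ref{thm:change} locates the boundary much
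closer to 1-genericity; in particular, no pb-generic set is a.e.d.
According to \cite{Zhao}, Hirschfeldt and Royer \cite{HR} have shown that
every attractive non-DNC degree is a.e.d. As 1-generic degrees are not DNC
\cite{DK}, their result and ours together imply that pb-generic degrees are
dispersive.

The symbols $\sqsubseteq$ and $\sqsubset$ denote the initial segment
relation and its strict version, and $\lh(\sigma)$ is the length of
$\sigma$. A set $W$ of strings is \emph{dense along} $G$ if every initial
segment of $G$ has an extension in $W$, and $G$ \emph{meets} $W$ if some
initial segment of $G$ belongs to $W$. A set $G\in\tw$ is \emph{1-generic}
(relative to $C$) if it meets every r.e.\ ($C$-r.e.) set which is dense
along it. A set $C$ is \emph{generalized low} if $C'\equiv_T C\oplus\zj$.
We write $\zj_n$ for the part of $\zj$ enumerated in $n$ steps, fix a
number $p^*\notin\zj$, and let $K^A$ be prefix-free complexity relative to
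$A$. For background see \cite{DH,Soare}.

\begin{definition}\label{def:aed}
A set $B$ is \emph{a.e.d.} if it computes a uniformly almost everywhere
dominating function, that is, a function which, for almost every
$Z\in\tw$, dominates all total $Z$-recursive functions. Following Nies
\cite{Nies}, we write $A\leLR B$ if every set which is Martin-L\"of random
relative to $B$ is Martin-L\"of random relative to $A$.
\end{definition}

Give the number $\langle x,k\rangle$ the \emph{weight}
$w(\langle x,k\rangle)=2^{-k}$, and for $X\subseteq\omega$ let
$w(X)=\sum_{a\in X}w(a)$. If $X$ is $A$-r.e.\ and $w(X)$ is finite, then
the real $w(X)$ is recursive in $A'$. The $A$-r.e.\ set
\[
   I^A=\{\langle x,k\rangle:K^A(x)\leq k\}
\]
has weight at most $2$.

\begin{theorem}[Kjos-Hanssen--Miller--Solomon \cite{KMS}]\label{thm:KMS}
For all sets $A$ and $B$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
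\item $A\leLR B$;
\item $K^B(x)\leq K^A(x)+O(1)$;
\item every $A$-r.e.\ set of finite weight is contained in a $B$-r.e.\ set
      of finite weight;
\item $I^A$ is contained in a $B$-r.e.\ set of finite weight.
\end{enumerate}
Moreover, $B$ is a.e.d.\ if and only if $\zj\leLR B$.
\end{theorem}

The equivalence of (a) and (b) and the last assertion are Corollaries 2.7
and 3.3 of \cite{KMS}. The Kraft--Chaitin theorem gives
(d)$\Rightarrow$(b). It also shows that, under (b), an $A$-r.e.\ set of
finite weight is contained in $\{\langle x,k\rangle:K^B(x)\leq k+c\}$ for
some $c$, which gives (c).

A set $C$ is \emph{array nonrecursive} \cite{DJS} if for every function
$F\leq_{wtt}\zj$ there is $g\leT C$ with $g(n)\geq F(n)$ for infinitely
many $n$. The next lemma is due to Barmpalias. We include a short proof.

\begin{lemma}[Barmpalias \cite{Bar}]\label{lem:anr}
Every a.e.d.\ set $C$ is array nonrecursive.
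\end{lemma}

\begin{proof}
Let $(F_s)$ be a recursive approximation to $F$. Let $M(n)$ be the least
$t$ such that $F_u(n)=F_t(n)\leq t$ for all $u\geq t$. Let $M_s(n)$ be the
least $t\leq s$ for which this holds for all $u\in[t,s]$, or $s$ if there
is none. Then $M\leT\zj$, $M\geq F$, $M_s(n)\leq s$, and $M_s(n)=M(n)$
whenever $s\geq M(n)$.

Let $v(x)$ code the sequence $(n_0,\dots,n_{4^x})$ with $n_0=x$ and
$n_{j+1}=M(n_j)$, and define $v_s(x)$ in the same way from $M_s$. By
Theorem~\ref{thm:KMS}, the set $\{\langle v(x),x\rangle:x\in\omega\}$ is
contained in a $C$-r.e.\ set $J$ of finite weight. Let $g(n)$ be the least
$s\geq n$ such that $\langle v_s(x),x\rangle\in J_s$ for all $x\leq n$.
Then $g$ is total and $g\leT C$.

Suppose that $g(n)<M(n)$ for all $n\geq x$, where $2^x>w(J)$. For $j<4^x$,
the stage $s=g(n_j)$ satisfies $n_j\leq s<n_{j+1}$, so $v_s(x)$ first
differs from $v(x)$ at coordinate $j+1$. This gives $4^x$ distinct elements
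of $J$ of weight $2^{-x}$, a contradiction. Hence $g(n)\geq M(n)\geq F(n)$
infinitely often.
\end{proof}

We shall read each element of $\tw$ as a program which enumerates a set. A
\emph{program} is a finite or infinite sequence $\sigma$ with
$\sigma(n)<2^{n+1}$ for all $n$. Its \emph{binary form} is obtained by
writing each $\sigma(n)$ with $n+1$ binary digits. This identifies the
infinite programs with $\tw$.

Let $(W_e)$ list the r.e.\ subsets of $\tless$. Let $V_e$ consist of the
minimal nonempty finite programs $\tau$ whose binary form extends a string
enumerated into $W_e$ within $\lh(\tau)$ steps. The sets $V_e$ are
uniformly recursive antichains, and an infinite program $G$ meets $W_e$ if
and only if it meets $V_e$. If $W_e$ is dense along $G$ but is not met,
then every initial segment of $G$ has a proper extension in $V_e$: take an
extension in $W_e$, pad it to a sufficiently long program, and pass to the
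initial segment of that program which lies in $V_e$. Therefore
\begin{equation}\label{eq:nongeneric}
\parbox{0.82\textwidth}{if $G$ is not 1-generic, then for some $e$ every
$G\restr n$ has a proper extension in $V_e$.}
\end{equation}
Identify $\omega$ effectively with the set of \emph{instructions} $\nop$,
$\add(x)$ and $\lock(p,b)$, where $x,p\in\omega$ and $b<2$, so that $0$
stands for $\nop$.

\begin{definition}[Running a program]\label{def:run}
A state consists of a finite set $E$ and a finite stack of \emph{locks},
whose levels are numbered upward from $0$. Each lock has a \emph{key}
$p\in\omega$, a \emph{bit} $b<2$ and a \emph{cap} $c\in\mathbb Q$. At first
$E$ and the stack are empty. Step $n$ of a program $\sigma$ has two parts.
\begin{enumerate}[label=(\roman*)]
\item Execute $\sigma(n)$. The instruction $\nop$ does nothing. The
      instruction $\add(x)$ puts $x$ into $E$ if $w(E\cup\{x\})\leq c$ for
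      every cap $c$ on the stack, and otherwise does nothing. If the stack
      has height $\ell$, then $\lock(p,b)$ places at level $\ell$ a lock
      with key $p$, bit $b$ and cap $w(E)+4^{-\ell}$.
\item Find the least occupied level $i$ such that the key at level $i$
      belongs to $\zj_n$ or $\sigma\restr(n+1)\in V_i$. If there is one,
      remove all locks at levels $\geq i$.
\end{enumerate}
Let $E(\sigma)$ be the set of numbers put into $E$ by $\sigma$.
\end{definition}

The weight of $E$ never exceeds a cap which is on the stack, and $E(G)$ is
$G$-r.e.\ for every infinite program $G$. Suppose that level $e$ is occupied
after a finite program $\sigma$ has been run. An \emph{$e$-exit from
$\sigma$} is a program $\tau\in V_e$ such that $\sigma\sqsubset\tau$ and
this lock is not removed before the last step of $\tau$. It is then removed
at that step. Being an $e$-exit is decidable, and $\tau$ is also an
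$e$-exit from every $\sigma'$ with $\sigma\sqsubseteq\sigma'\sqsubset\tau$.

Now fix a set $C$ and a $C$-r.e.\ set $J$ whose weight is finite and
recursive in $C\oplus\zj$. We construct a program which enumerates $J$ and
little else. Let $(J_s)$ be a $C$-recursive increasing sequence of finite
sets with union $J$. There is a function $m\leT C\oplus\zj$ such that
\begin{equation}\label{eq:modulus}
   m(\ell)\geq\ell
   \quad\text{and}\quad
   w(J\setminus J_{m(\ell)})\leq\tfrac12\,4^{-\ell}.
\end{equation}
Fix a $C$-recursive array of pairs $(s_{\ell,j},p_{\ell,j})$ such that, for
all $\ell$,
\begin{equation}\label{eq:cert}
   (\exists j)\;p_{\ell,j}\notin\zj
   \quad\text{and}\quad
   (\forall j)\bigl(p_{\ell,j}\notin\zj\Rightarrow s_{\ell,j}=m(\ell)\bigr).
\end{equation}
To obtain one, write $m=\Psi^{C\oplus\zj}$ and list the pairs $(t,u)$ such
that $\Psi^{C\oplus\zj_t}(\ell)$ halts within $t$ steps and queries $\zj_t$
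only below $u$. For the $j$th such pair, let $s_{\ell,j}$ be the output,
and effectively choose $p_{\ell,j}$ so that $p_{\ell,j}\in\zj$ if and only
if $\zj\restr u\neq\zj_t\restr u$.

Given $g\in\ww$, we define an infinite program $G$. At the start of step
$n$ we have $G\restr n$, and we may have a \emph{target} $(e,\tau)$, where
$\tau$ is an $e$-exit from $G\restr n$. We call $e$ the \emph{index} of the
target. At first there is no target.

\smallskip
\noindent\emph{Search.}
Look for the least $e$ such that there is an $e$-exit $\tau$ from
$G\restr n$ with $\lh(\tau)\leq g(n)$. If $e$ exists, and there is no target
or its index is greater than $e$, make $(e,\tau)$ the target, for the first
such $\tau$. Then act according to one of two cases.

\smallskip
\noindent\emph{Case 1.}
There is a target $(e,\tau)$. Put $G(n)=\tau(n)$. If $G\restr(n+1)=\tau$,
the target is \emph{reached}, and we discard it.

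\smallskip
\noindent\emph{Case 2.}
There is no target. We call such a step \emph{free}. Let $\ell$ be the
height of the stack and let $j$ be least with $p_{\ell,j}\notin\zj_n$. If
$J_{s_{\ell,j}}\setminus E(G\restr n)$ has a least element $x$, choose the
instruction $\add(x)$. Otherwise choose $\lock(p_{\ell,j},C(\ell))$. Let
$G(n)$ be the chosen instruction if its number is below $2^{n+1}$, and let
$G(n)=\nop$ otherwise.

\smallskip
Note that $G\restr n$ is computed uniformly from $C$ and $g\restr n$. The
steps which are not free fall into intervals, called \emph{excursions}. An
excursion begins when a target is chosen while there was none, and ends
when a target is reached. It does end, because each replacement of the
target lowers the index. The \emph{index} of an excursion is that of its
last target.

\begin{lemma}\label{lem:excursion}
Consider an excursion of index $e$.
\begin{enumerate}[label=(\roman*)]
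\item Level $e$ is occupied when it begins, and this lock is removed at its
      last step. No lock placed during the excursion survives it.
\item The numbers which it adds to $E$ have total weight at most $4^{-e}$.
\item No other excursion has index $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every target of the excursion has some index $e'\geq e$. Following an
$e'$-exit preserves the locks at levels $\leq e'$ until its last step, and
only the last target is followed that far. So the lock at level $e$ stays
until the last step of the excursion, when it is removed with all locks
above it. This proves (i). If $c$ is its cap, then $w(E)\geq c-4^{-e}$ when
the excursion begins and $w(E)\leq c$ when it ends, which proves (ii).
Finally, the excursion ends at an initial segment of $G$ in the antichain
$V_e$, which proves (iii).
\end{proof}

Call a lock \emph{permanent} if it is never removed in the run of $G$. A
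permanent lock was placed at a free step, and its key is not in $\zj$.

\begin{lemma}\label{lem:permanent}
Every level eventually holds a permanent lock. Moreover,
$J\subseteq E(G)$, $w(E(G))<\infty$ and $C\leT G'$.
\end{lemma}

\begin{proof}
We first show that a permanent lock never prevents an element of $J$ from
being added. Suppose that one is placed at level $i$ when the enumerated
set is $E_i$, so that its cap is $c=w(E_i)+4^{-i}$. By \eqref{eq:cert} and
the rule for free steps, $J_{m(i)}\subseteq E_i$. Free steps add only
elements of $J$, and all later excursions have index greater than $i$.
Hence \eqref{eq:modulus} and Lemma~\ref{lem:excursion} give
\begin{equation}\label{eq:slack}
   w(E(G)\cup J)\leq w(E_i)+\tfrac12\,4^{-i}+\sum_{e>i}4^{-e}<c.
\end{equation}

We now argue by induction on the level $\ell$. Let $j$ be least with
$p_{\ell,j}\notin\zj$. Choose $n_0$ so that, for all $n\geq n_0$:
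\begin{enumerate}[label=(\alph*)]
\item the levels below $\ell$ hold permanent locks at the start of step
      $n$;
\item $p_{\ell,j'}\in\zj_n$ for all $j'<j$, and
      $G\restr(n+1)\notin V_\ell$;
\item the instructions $\lock(p_{\ell,j},C(\ell))$ and $\add(x)$, for
      $x\in J_{m(\ell)}$, have numbers below $2^{n+1}$.
\end{enumerate}
Suppose that level $\ell$ never holds a permanent lock. Then some step
$n\geq n_0$ starts with a stack of height exactly $\ell$. Every such step
is free, since a target would have index less than $\ell$ and its
excursion would remove a permanent lock. By \eqref{eq:slack}, step $n$ and
the steps after it add the missing elements of $J_{m(\ell)}$ one at a time.
Then a lock with key $p_{\ell,j}$ is placed at level $\ell$. By (a) and (b)
it is never removed, a contradiction.

It follows that $J_{m(\ell)}\subseteq E(G)$ for all $\ell$, so
$J\subseteq E(G)$. The weight of $E(G)$ is finite by \eqref{eq:slack}. The
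bit at level $\ell$ is eventually $C(\ell)$, and $G$ computes the stack at
each step, so $C\leT G'$ by the limit lemma.
\end{proof}

\begin{lemma}\label{lem:attention}
Suppose that at the start of step $n$ the levels $0,\dots,e$ hold locks
whose keys are not in $\zj$, and that $G\restr n$ has a proper extension
$\tau\in V_e$ with $\lh(\tau)\leq g(n)$. Then step $n$ belongs to an
excursion of index at most $e$.
\end{lemma}

\begin{proof}
In the run of $\tau$, the given lock at level $e$ is removed at the last
step, if not earlier. Let $\tau'\sqsubseteq\tau$ end with the step which
removes it, and let $i\leq e$ be the level found at that step in
Definition~\ref{def:run}(ii). The key at level $i$ is not in $\zj$, so
$\tau'\in V_i$. Thus $\tau'$ is an $i$-exit from $G\restr n$ of length at
most $g(n)$, and after the search at step $n$ there is a target of index
at most $i$.
\end{proof}

\begin{theorem}\label{thm:transfer}
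Let $J$ be a $C$-r.e.\ set whose weight is finite and recursive in
$C\oplus\zj$. There is a 1-generic set $G$ such that $C\leT G'$ and $J$ is
contained in a $G$-r.e.\ set of finite weight. Moreover:
\begin{enumerate}[label=(\alph*)]
\item if $C$ is array nonrecursive, we can take $G\leT C$, and then
      $G'\equiv_T C\oplus\zj$;
\item if $H$ is 1-generic relative to $C$, we can take $G\leT C\oplus H$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:permanent}, it remains to choose $g$ so that $G$ is
1-generic. Suppose that $G$ is not 1-generic, and take $e$ as in
\eqref{eq:nongeneric}. Let $N\geq e$ be a step at whose start the levels
$0,\dots,e$ hold permanent locks. Lemmas~\ref{lem:excursion}(i)
and~\ref{lem:attention} show that
\begin{equation}\label{eq:slow}
\parbox{0.82\textwidth}{for all $n\geq N$, the program $G\restr n$ has a
proper extension in $V_e$, but none of length at most $g(n)$.}
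\end{equation}
In each case we choose $g$ so that \eqref{eq:slow} fails for all $e$ and
$N\geq e$.

(a) Let $F(n)$ be least such that, for all $e\leq n$, every program of
length $n$ which has a proper extension in $V_e$ has one of length at most
$F(n)$. There are only finitely many programs of each length, and
$F\leq_{wtt}\zj$. Choose $g\leT C$ with $g(n)\geq F(n)$ infinitely often.
Then \eqref{eq:slow} fails, so $G$ is 1-generic. Also $G\leT C$, and
$G'\equiv_T G\oplus\zj\leT C\oplus\zj\leT G'$.

(b) Define $g$ by $H=1^{g(0)}0\,1^{g(1)}0\cdots$, so that
$G\leT C\oplus H$. Let $S$ be the set of strings
$1^{\gamma(0)}0\cdots1^{\gamma(n)}0$, with $n\geq N$, such that the program
of length $n$ built from $C$ and $\gamma\restr n$ has a proper extension in
$V_e$ of length at most $\gamma(n)$. This set is recursive in $C$. If
\eqref{eq:slow} holds, then $S$ is dense along $H$, since we may take
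$\gamma\restr n=g\restr n$ and $\gamma(n)$ large. So $H$ meets $S$, which
contradicts \eqref{eq:slow}.
\end{proof}

\begin{corollary}\label{cor:cofinal}
For every set $A$ and every $D\geq_T A'$, there is a 1-generic set $G$ with
$A\leLR G$ and $G'\equiv_T D$. In particular, the jumps of the a.e.d.\
1-generic sets have exactly the degrees $\geq\mathbf 0''$.
\end{corollary}

\begin{proof}
The set $D$ computes $\zj$, so it is array nonrecursive. Apply
Theorem~\ref{thm:transfer}(a) with $C=D$ and $J=I^A$, and then
Theorem~\ref{thm:KMS}. For the second assertion take $A=\zj$, and recall
that $\emptyset''\leT G'$ for every a.e.d.\ set $G$.
\end{proof}

\begin{remark}
By \cite{DS}, Zhao's theorem says that for some 1-generic $G$, every
$\Pi^0_2$ class has a $\Sigma^0_2(G)$ subclass of the same measure.
Corollary~\ref{cor:cofinal} gives this for any countable family of
measurable subsets of $\tw$. Indeed, for a suitable $A$, each member of the
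family has a $\Sigma^0_2(A)$ subclass of the same measure. If $A\leLR G$
and $A\leT G'$, then every $\Sigma^0_2(A)$ class has a $\Sigma^0_2(G)$
subclass of the same measure \cite[Theorem~3.2]{KMS}.
\end{remark}

\begin{corollary}\label{cor:tt}
There is an a.e.d.\ 1-generic set $G$ with $G'\equiv_{tt}\emptyset''$.
\end{corollary}

\begin{proof}
Take $C=\emptyset''$ and $J=I^{\zj}$, with a $\zj$-recursive enumeration
$(J_s)$. Let $r(\ell)$ be the largest integer with
$r(\ell)4^{-\ell-1}<w(J)$, and let $m(\ell)$ be the least $s\geq\ell$ with
$r(\ell)4^{-\ell-1}<w(J_s)$. Then \eqref{eq:modulus} holds. Run the
construction with $(s_{\ell,j},p_{\ell,j})=(m(\ell),p^*)$ and with $g=F$,
the function from the proof of Theorem~\ref{thm:transfer}(a). The resulting
$G$ is 1-generic and a.e.d., so $\emptyset''\leq_{tt}G'$ by \cite{Simpson}.

Given $e$, let $n$ be the first free step which starts with a stack of
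height greater than $e$. Then $n>e$, and all keys on the stack equal $p^*$.
By Lemma~\ref{lem:attention} and the definition of $F$, the program
$G\restr n$ has no proper extension in $V_e$. So $G$ meets $W_e$ if and only
if $G\restr n$ has an initial segment in $V_e$.

The earlier free steps use $m(\ell)$ and $C(\ell)$ only for $\ell\leq e$.
Hence a fixed $\zj$-recursive procedure decides whether $G$ meets $W_e$
from the data $r\restr(e+1)$ and $C\restr(e+1)$. Since $w(J)\leq2$, the
possible data form a finite list, recursive in $e$, and the correct item is
determined by a recursive list of questions to $\emptyset''$. For each
item, also ask $\emptyset''$ whether the procedure halts on it with a
positive answer. This is a truth-table reduction of
$\{e:G\text{ meets }W_e\}$, and hence of $G'$, to $\emptyset''$.
\end{proof}

\begin{corollary}\label{cor:LR}
An LR degree contains a 1-generic set if and only if it contains a
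generalized low set. If $C$ is generalized low and array nonrecursive, then
there is a 1-generic $G\leT C$ with $G\equiv_{LR}C$.
\end{corollary}

\begin{proof}
Every 1-generic set is generalized low. Conversely, let $C$ be generalized
low. There is a nonrecursive r.e.\ set $B\leLR\emptyset$ \cite{KT}, and
every nonrecursive r.e.\ set computes a 1-generic set (see \cite{Soare}).
Relativizing these two facts, we obtain a set $H$ which is 1-generic
relative to $C$ and satisfies $C\oplus H\leLR C$. The weight of $I^C$ is
recursive in $C'\equiv_T C\oplus\zj$. So Theorem~\ref{thm:transfer}(b),
with $J=I^C$, gives a 1-generic $G$ such that
$C\leLR G\leT C\oplus H\leLR C$. For the second assertion use
Theorem~\ref{thm:transfer}(a) instead.
\end{proof}

\begin{remark}
Not every LR degree contains a generalized low set. Suppose that
$\zj\leT A\equiv_{LR}G$. By Theorem~\ref{thm:KMS},
$K^G(A\restr n)\leq K^G(n)+O(1)$. Nies's theorem that $K$-trivial sets are
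low for randomness \cite{Nies}, relativized to $G$, gives
$A\oplus G\leLR G$. If $G$ were generalized low, we would have
$G'\leLR G$. This is false, since $G'$ computes a set which is random
relative to $G$.
\end{remark}

\begin{corollary}\label{cor:oracles}
For every set $C$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $C$ computes an a.e.d.\ 1-generic set;
\item $C$ computes an a.e.d.\ generalized low set;
\item $I^{\zj}$ is contained in a $C$-r.e.\ set whose weight is finite and
      recursive in $C\oplus\zj$.
\end{enumerate}
If they hold, the set $G$ in (i) can be chosen with
$G'\equiv_T C\oplus\zj$.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). If $B\leT C$ witnesses (ii), then $I^{\zj}$ is
contained in a $B$-r.e.\ set of finite weight, and this weight is recursive
in $B'\leT C\oplus\zj$. So (iii) holds. If (iii) holds, then $C$ is a.e.d.\
by Theorem~\ref{thm:KMS}, and array nonrecursive by Lemma~\ref{lem:anr}.
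Theorems~\ref{thm:transfer}(a) and~\ref{thm:KMS} now give (i) and the last
assertion.
\end{proof}

We next determine how far 1-genericity can be strengthened. The following
notion is the pb-genericity of \cite{DJS} with one fixed bound in place of
all primitive recursive bounds. In particular, a pb-generic set is
$h$-change generic for $h(n)=n$.

\begin{definition}
Let $h\in\ww$ be recursive and nondecreasing. A function
$d:\tless\to\tless$ is an \emph{$h$-extension function} if
$\sigma\sqsubseteq d(\sigma)$ for all $\sigma$, and $d$ has a recursive
approximation which changes at most $h(\lh(\sigma))$ times at $\sigma$. A
set is \emph{$h$-change generic} if it meets the range of every
$h$-extension function.
\end{definition}

\begin{theorem}\label{thm:change}
There is an a.e.d.\ $h$-change generic set if and only if $h$ is bounded.
\end{theorem}

\begin{proof}
Suppose that $h$ is bounded. It suffices to show that a 1-generic set $G$
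meets the range of every $h$-extension function $d$. Let $S_j$ be the r.e.\
set of strings at which the approximation to $d$ changes at least $j$
times. Take the largest $j$ such that $S_j$ is dense along $G$, and take
$\rho\sqsubset G$ with no extension in $S_{j+1}$. If
$\rho\sqsubseteq\sigma\in S_j$, then $d(\sigma)$ is the value after $j$
changes. So $\{d(\sigma):\rho\sqsubseteq\sigma\in S_j\}$ is r.e.\ and dense
along $G$, and $G$ meets it.

Now suppose that $h$ is unbounded and that $G$ is $h$-change generic. Let
$T_k^\tau$ be the set of outputs of the universal prefix-free machine with
oracle $\tau$, on inputs of length less than $k$, within $\lh(\tau)$ steps.
Then $|T_k^\tau|\leq2^k-1$. Let $k(\sigma)$ be the largest $k$ with
$2^k-1\leq h(\lh(\sigma))$, and let $d(\sigma)$ be the first
$\tau\sqsupseteq\sigma$ which maximizes $|T_{k(\sigma)}^\tau|$. Changing
our guess only when a larger set is found shows that $d$ is an
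$h$-extension function. By maximality,
\[
   d(\sigma)\sqsubset G
   \quad\Longrightarrow\quad
   \{x:K^G(x)<k(\sigma)\}=T_{k(\sigma)}^{d(\sigma)}.
\]
For each $N$, replacing $d(\sigma)$ by $d(\sigma0^N)$ at the finitely many
$\sigma$ of length less than $N$ gives another $h$-extension function.
Hence $d(\sigma)\sqsubset G$ for arbitrarily long $\sigma$.

For each $k$ we can effectively list the finitely many $\sigma$ with
$k(\sigma)=k$. Let $y(k)$ be the least number outside $T_k^{d(\sigma)}$ for
all of them. Then $y\leT\zj$, so $K^{\zj}(y(k))\leq2\log_2(k+1)+O(1)$,
whereas $K^G(y(k))\geq k$ for infinitely many $k$. By
Theorem~\ref{thm:KMS}, $G$ is not a.e.d.
\end{proof}

Finally, we show that condition (iii) of Corollary~\ref{cor:oracles} cannot
be weakened to ``$C$ is a.e.d.\ and $\emptyset''\leT C\oplus\zj$''. We use
a forcing with promises, as in \cite{CGM}, and a coding in the style of
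Posner and Robinson \cite{PR}.

We work with strings in $\wless$, and view each entry as a triple
$(P,p,b)$, where $P\subseteq\omega$ is finite, $p\in\omega$ and $b<3$. Let
$U(\sigma)$ be the union of the sets $P$ occurring in $\sigma$. Let $t(p)$
be the stage at which $p$ enters $\zj$, with $t(p)=0$ if $p\notin\zj$. No
recursive function bounds $t$. A \emph{packet} consists of an entry
$(P,p,b)$, its \emph{header}, followed by exactly $t(p)$ arbitrary entries.
The packet is \emph{silent} if $b=2$, and otherwise it \emph{carries} the
bit $b$. With $\zj$ we can divide any $X\in\ww$ into packets and read the
bits they carry.

Let $R_e^X$ be the $e$th $X$-r.e.\ subset of $\omega$. Its finite
approximations $R_e^\sigma$ are uniformly recursive, increase with
$\sigma$, and contain only numbers below $\lh(\sigma)$. Call
$\tau\sqsupseteq\sigma$ an \emph{$(e,k)$-gain over $\sigma$} if
\[
   w(U(\tau))\leq w(U(\sigma))+2^{1-k}
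   \quad\text{and}\quad
   w(R_e^\tau)>w(R_e^\sigma)+2^{-k-1}.
\]

\begin{lemma}\label{lem:gain}
Given $\sigma$, $e$ and $k$, we can find, recursively in $\zj$, an extension
$\sigma^*$ of $\sigma$ by one silent packet such that either
\begin{enumerate}[label=(\alph*)]
\item $\sigma^*$ is an $(e,k)$-gain over $\sigma$; or
\item $U(\sigma^*)=U(\sigma)$, and no extension of $\sigma^*$ is an
      $(e,k)$-gain over $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_p$ be $\sigma$ followed by $(\emptyset,p,2)$. Use $\zj$ to
search for $p$ such that either some gain of length at most
$\lh(\sigma_p)+t(p)$ extends $\sigma_p$, or no gain extends $\sigma_p$. Such
a $p$ exists, since otherwise the length of the shortest gain extending
$\sigma_p$ would be a total recursive function bounding $t$. In the first
case take that gain, and in the second take $\sigma_p$. Complete the packet
with entries $(\emptyset,0,2)$.
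\end{proof}

\begin{theorem}\label{thm:counter}
For every set $Y$ there is an a.e.d.\ set $C$ such that $Y\leT C\oplus\zj$
and $C$ computes no a.e.d.\ 1-generic set.
\end{theorem}

\begin{proof}
Let $x_0,x_1,\dots$ be a $\zj$-recursive enumeration of $I=I^{\zj}$ without
repetitions. Given $\sigma,e,k,n$, let $\rho_0$ be $\sigma$ followed by the
one-entry packet $(\{x_u:u<n\},p^*,2)$, and let $\rho_{l+1}=\rho_l^*$ be
given by Lemma~\ref{lem:gain} for $e$ and $k$. Let $L(n)$ be the largest
length of such a string $\rho_l$ for which $e$ and the code of $\sigma$ are
at most $n$, $2^{-k}\geq w(x_n)$, and $l\leq2^{k+1}$. Then $L\leT\zj$.
Recursively in $\zj$, choose $y_0<y_1<\cdots$ with $y_n>L(n)$ and
$w(y_n)=w(x_n)$. The set $I^*=\{y_n:n\in\omega\}$ is $\zj$-r.e.\ and has
finite weight.

Call $f\in\ww$ a \emph{modulus} for $R_e^X$ if
$w(R_e^X)\leq w(R_e^{X\restr f(j)})+2^{-j}$ for all $j$. Let $(\Phi_i)$
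list the Turing functionals. We build $X\in\ww$ to meet the requirements
\[
   \mathcal R_{e,i}:\quad
   I^*\not\subseteq R_e^X,
   \text{ or }\Phi_i^{X\oplus\zj}\text{ is not a modulus for }R_e^X.
\]
A \emph{condition} is a pair $(\sigma,q)$, where $\sigma$ is a
concatenation of packets whose carried bits form an initial segment of $Y$,
and $q$ is a rational with $w(U(\sigma)\cup I)<q$. It \emph{extends}
$(\sigma',q')$ if $\sigma'\sqsubseteq\sigma$ and $q\leq q'$. We construct a
sequence of conditions, each extending the previous one, starting from
$(\emptyset,3)$. The union of their first components will be $X$. Cycle
$s=\langle e,i\rangle$ has two substages.

\smallskip
\noindent\emph{Coding substage.}
Append the packet $(\{x_s\},p^*,Y(s))$, and keep the second component. Let
$(\sigma_0,q)$ be the resulting condition.

\smallskip
\noindent\emph{Substage for $\mathcal R_{e,i}$.}
Choose $j$ so that $q_0=q-2^{2-j}$ still exceeds $w(U(\sigma_0)\cup I)$.

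\smallskip
\noindent\emph{Case 1.}
There is no condition $(\sigma,q_0)$ with $\sigma_0\sqsubseteq\sigma$ and
$\Phi_i^{\sigma\oplus\zj}(j)\!\downarrow\ \leq\lh(\sigma)$. Pass to
$(\sigma_0,q_0)$. Then $\Phi_i^{X\oplus\zj}(j)$ diverges, since a convergent
computation would be witnessed by the first component of a later condition.

\smallskip
Otherwise fix such a $\sigma$. Choose $n$ larger than $e$ and the code of
$\sigma$, and so large that $r=\sum_{u\geq n}w(x_u)\leq2^{-j}$. Choose $k$
with $2^{-k}\leq r<2^{1-k}$. Then $k\geq j$, and $w(x_n)\leq2^{-k}$ because
$w(x_n)$ is a power of $2$. Put $N=2^{k-j+1}$ and consider the strings
$\rho_0,\dots,\rho_N$ defined from $\sigma,e,k,n$. They have length at most
$L(n)$ and extend $\sigma$ by silent packets. For $l\leq N$ they satisfy
\begin{equation}\label{eq:budget}
   w(U(\rho_l)\cup I)<q_0+l\,2^{1-k}\leq q.
\end{equation}

\smallskip
\noindent\emph{Case 2.}
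For every $l<N$, the string $\rho_{l+1}$ is an $(e,k)$-gain over $\rho_l$.
Pass to $(\rho_N,q)$, which is a condition by \eqref{eq:budget}. Since
\[
   w(R_e^{\rho_N})>w(R_e^\sigma)+N2^{-k-1}=w(R_e^\sigma)+2^{-j},
\]
the function $\Phi_i^{X\oplus\zj}$ is not a modulus for $R_e^X$.

\smallskip
\noindent\emph{Case 3.}
For some $l<N$, alternative (b) of Lemma~\ref{lem:gain} holds for $\rho_l$.
Put $q'=w(U(\rho_l))+2^{1-k}$. By \eqref{eq:budget},
$q'<q_0+(l+1)2^{1-k}\leq q$. The set $U(\rho_{l+1})=U(\rho_l)$ contains
$x_u$ for all $u<n$, so
\[
   w(U(\rho_{l+1})\cup I)\leq w(U(\rho_l))+r<q'.
\]
Pass to the condition $(\rho_{l+1},q')$. If $\tau$ is the first component of
a later condition, then $w(U(\tau))<q'$ and $\tau$ is not a gain over
$\rho_l$. Hence $w(R_e^X\setminus R_e^{\rho_l})\leq2^{-k-1}$. But
$\{y_u:u\geq n\}$ is disjoint from $R_e^{\rho_l}$ and has weight
$r\geq2^{-k}$. Therefore $I^*\not\subseteq R_e^X$.

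\smallskip
Thus every requirement is met. Let $C$ be a set Turing equivalent to $X$.
The $C$-r.e.\ set $\bigcup_nU(X\restr n)$ contains $I$ and has weight at
most $3$, so $C$ is a.e.d. The packets of $X$ carry the bits of $Y$, so
$Y\leT C\oplus\zj$.

Suppose that $G\leT C$ is a.e.d.\ and 1-generic. By Theorem~\ref{thm:KMS},
$I^*$ is contained in a $G$-r.e.\ set of finite weight, which equals
$R_e^X$ for some $e$. Its weight is recursive in $G'\leT X\oplus\zj$, so it
has a modulus of the form $\Phi_i^{X\oplus\zj}$. This contradicts
$\mathcal R_{e,i}$.
\end{proof}

\end{document}
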